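# The exact rate for average treatment effects under approximate sparsity, attained adaptively

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider multivalued average treatment effects when the outcome regressions and treatment log-odds have arbitrary sparse-approximation profiles. We identify the minimax rate as $n^{-1/2}+\mathcal R$, for an explicit sum $\mathcal R$ over sparsity levels. Uniformly valid root-$n$ Wald inference is possible if and only if $\sqrt n\,\mathcal R\to0$. One estimator, computed by convex programs, attains the rate for all profiles without knowing them. The lower bounds require the dictionary to be somewhat larger than the square of the effective sparsity.

## 1. Introduction

Farrell (2015, Theorem 3 and Corollary 2) proved that the doubly robust estimator gives uniformly valid confidence intervals after model selection. He requires both nuisance estimators to be consistent, with product of errors $o(n^{-1/2})$. The 2018 correction adds a further condition, Assumption 3(c). With outcome sparsity $s_y$ and treatment sparsity $s_d$, the product condition is $s_ys_d\log^{3+\delta}(p\vee n)=o(n)$.

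### Best previous results

**Product rate.** Cross-fitting removes Assumption 3(c) (Chernozhukov et al., 2018).

**Exact sparsity.** Root-$n$ inference is possible if $s_y\ll\sqrt n/\log p$ (Athey, Imbens and Wager, 2018), or if $s_d\ll\sqrt n/\log p$ (Wang and Shah, 2024); see also Bradic, Wager and Zhu (2019). Liu, Wang and Wang (2023) cover both cases with one estimator of the sample-average effect, and extend it to approximate sparsity. They leave its efficiency open.

**Polynomial approximation.** Suppose the $k$-term approximation errors are $k^{-\xi_y}$ and $k^{-\xi_d}$. Bradic, Chernozhukov, Newey and Zhu (2025) show that a regression coefficient is root-$n$ estimable exactly when $\max(\xi_y,\xi_d)>1/2$. Their treatment-effect estimator needs $\xi_y>1/2$ or $\xi_y\xi_d>1/4$.

**One approximating class per nuisance.** Let the classes have approximation errors $a_y,a_d$ and stochastic errors $r_y,r_d$. Following Gu, Yin, Cai and Fan (2026), Gu (2026) obtained the remainder
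$$a_ya_d+\min\{r_y^2+a_yr_d,\ r_d^2+a_dr_y\}\tag{1}$$
in the partially linear model, with extensions to treatment effects. That procedure uses the error budgets to choose between two estimators and to tune them. Hu and Simchi-Levi (2026) proved (1) sharp in the partially linear model. They list treatment effects and adaptation as open problems.

### What is new

1. We determine the minimax rate for every pair of approximation profiles, with no logarithmic gap, and attain it adaptively (Theorems 1 and 2).
2. We replace Farrell's product condition by a necessary and sufficient one. The intervals cover the population effect even if one nuisance cannot be estimated. The cross-fitted estimator is efficient if both can be estimated, however slowly the harder one converges.
3. The improvement applies to arbitrary first-stage estimators (Theorem 3) and to arbitrary finite sieves without design conditions (Theorem 4).

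For example, take $(\xi_y,\xi_d)=(0.4,0.1)$ and ignore logarithms. The product rate is $n^{-11/36}$. Formula (1), optimized over both sparsity levels, gives $n^{-29/84}$. The exact rate is $n^{-5/12}$.

**Scope.** Unlike Farrell, we assume that the regression functions have a known bound. We do not treat effects on the treated. We do not determine the minimax rate when the effective sparsity exceeds $p^{1/2-\nu}$, although the upper bounds still hold there.

## 2. Results

### 2.1 Model

We observe $N=3n$ independent copies of $(X,D,Y)$, where $D\in\{0,\dots,T\}$, $T\ge1$ and $n\geq 3$. Put
$$A_t=1\{D=t\},\quad \pi_t=E[A_t\mid X],\quad w_t=1/\pi_t,\quad g_t=\log(\pi_t/\pi_0),$$
$$\mu_t=E[Y\mid X,D=t],\quad \varepsilon=Y-\mu_D(X),\quad \sigma_t^2=E[\varepsilon^2\mid X,D=t].$$
The target is $\theta=(\theta_t)_{t=0}^T$ with $\theta_t=E\mu_t(X)$. Under mean independence, $\theta_t=EY(t)$. The efficient influence function is $\varphi_t=\mu_t-\theta_t+A_tw_t\varepsilon$, and $V=E\varphi\varphi^\top$ is the efficiency bound (Hahn, 1998; Cattaneo, 2010).

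We write $\|f\|$ for the $L_2(P_X)$ norm, with fitted functions held fixed, and $|\cdot|_q$ for vector norms. Fix a dictionary $\phi:\mathcal X\to[-1,1]^p$, and suppose
$$\lambda:=\sqrt{\log(p\vee n)/n}\le1 .$$
Fix $M\ge2$ and $0<\kappa\le1/4$. We use two conditions.

**(A1)** Almost surely, $|\mu_t|\le M$, $|g_t|\le M$, $\sigma_t^2\ge\kappa$ and $E[\varepsilon^4\mid X,D]\le M^4$.

**(A2)** $E|\phi^\top\delta|\ge\kappa|\delta|_2$ for all $\delta\in\mathbb R^p$.

By Hölder's inequality, (A2) holds for some $\kappa$ if $E\phi\phi^\top$ has eigenvalues bounded below and linear forms in $\phi$ have comparable $L_4$ and $L_2$ norms.

Constants $c,C$ depend only on $T,M,\kappa$ and the fixed constants $C_0,\nu$ introduced below. Everything else may vary with $n$.

A *profile* is a nonincreasing sequence $b:\{1,2,\dots\}\to[0,1]$ with $b(1)=1$. A function $f$ *has profile* $b$ if, for each $k$, some $\beta$ with fewer than $k$ nonzero entries satisfies $\|f-\phi^\top\beta\|\le Mb(k)$. The profile $b\equiv1$ places no restriction on a function bounded by $M$.

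Let $\mathcal P=\mathcal P(b_y,b_d)$ be the set of laws satisfying (A1) and (A2) under which every $\mu_t$ has profile $b_y$ and every $g_t$ has profile $b_d$.

The *effective sparsity* of $b$ is $k_b=\max\{k:b(k)\ge\lambda\sqrt k\}$. It satisfies
$$1\le k_b\le\lambda^{-2},\qquad b(k_b+1)\le\lambda\sqrt{2k_b}.\tag{2}$$
Write $k_y,k_d$ for the two effective sparsities, $k_0=k_y\wedge k_d$ and $k^*=k_y\vee k_d$. Define
$$\boxed{\ \mathcal R(K)=\sum_{k=1}^{K}\lambda\min\Big\{\lambda,\frac{b_y(k)}{\sqrt k},\frac{b_d(k)}{\sqrt k}\Big\},\qquad \mathcal R=\mathcal R(k^*).\ }$$
If $b\in\{b_y,b_d\}$ has effective sparsity $k_0$, then
$$\mathcal R=\lambda^2k_0+\lambda\sum_{k_0<k\le k^*}b(k)/\sqrt k.\tag{3}$$

Evaluating (3) as $\lambda\to0$ gives the following examples. Here $\xi_+\ge\xi_-\geq0$ are the two fixed exponents $\xi_y,\xi_d$ in decreasing order.

| Profiles | Order of $\mathcal R$ |
|---|---|
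| Exact sparsities $s_y,s_d\in\{1,2,\dots,\infty\}$ | $1\wedge\lambda^2(s_y\wedge s_d)$ |
| Polynomial, $\xi_+>1/2$ | $\lambda^{4\xi_+/(1+2\xi_+)}$ |
| Polynomial, $\xi_+=1/2>\xi_-$ | $\lambda\log(1/\lambda)$ |
| Polynomial, all other cases | $\lambda^{2(\xi_++\xi_-)/(1+2\xi_-)}$ |
| For $q\in\{y,d\}$: $b_q=1$ up to $s_q$, and $b_q=a_q$ afterwards | (1), with $r_q=\lambda\sqrt{s_q}\le1$ |

### 2.2 Estimator

Split the data into training, auxiliary and main folds of size $n$, with empirical means $\mathbb T_n,\mathbb Q_n,\mathbb P_n$. Let $[z]_c$ be the truncation of $z$ to $[-c,c]$. Put
$$\eta=e^{-4M}/(T+1),\qquad B=3M/\eta,\qquad\tau=C_0\lambda,$$
where $C_0$ is a sufficiently large constant depending only on $M$ and $T$.

**Step 1: pilots.** Given a triple $(W,Z,H)$, let $\hat\beta$ minimize
$$\mathbb T_nW\{H(\phi^\top\beta)-Z\phi^\top\beta\}+\tau|\beta|_1,$$
and return $[\phi^\top\hat\beta]_{2M}$. Use the minimizer of least Euclidean norm, or zero if none exists.

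- For $\tilde\mu_t$, take $W=A_t$, $Z=Y$ and $H(z)=\int_0^z[x]_{2M}\,dx$.
- For $\tilde g_t$ with $t\ge1$, take $W=A_0+A_t$, $Z=A_t$ and $H(z)=\log(1+e^z)$. This is the pairwise logit of Begg and Gray (1984).

Set $\tilde g_0=0$, $\tilde\pi_t=e^{\tilde g_t}/\sum_se^{\tilde g_s}$ and $\tilde w_t=1/\tilde\pi_t$. Then
$$|\tilde\mu_t|\le2M,\qquad\eta\le\tilde\pi_t\le1.\tag{4}$$

**Step 2: test functions.** Let $\mathcal H$ consist of the functions
$$1/\tau,\qquad \phi_j/\tau,\qquad \eta\,\phi_j\tilde\pi_s/(\tau\tilde\pi_t)\qquad(j\le p,\ 0\le s,t\le T).$$
All are bounded by $1/\tau$.

**Step 3: calibration.** For each arm, suppressing $t$, solve two separate quadratic programs over $[-2B,2B]^n$:
$$\hat a=\arg\min\ \mathbb P_nAa^2\quad\text{subject to}\quad\max_{h\in\mathcal H}\big|\mathbb P_n\{A(\tilde w+a)-1\}h\big|\le2,\tag{5}$$
$$\hat m=\arg\min\ \mathbb P_n\tilde\pi m^2\quad\text{subject to}\quad\max_{h\in\mathcal H}\big|\mathbb P_n\tilde\pi mh-\mathbb Q_nA(Y-\tilde\mu)h\big|\le2.\tag{6}$$
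Set $\hat a_i=0$ when $A_i=0$. An infeasible program returns zero. With $\hat w=\tilde w+\hat a$ and $\hat\mu=\tilde\mu+\hat m$, define
$$\hat\theta_t=\mathbb P_n\{\hat\mu_t+A_t\hat w_t(Y-\hat\mu_t)\}.$$
Let $\hat\varphi_t$ be the summand minus $\hat\theta_t$, and put $\hat V=\mathbb P_n\hat\varphi\hat\varphi^\top$. Let $\bar\theta,\bar V$ be the averages of $\hat\theta,\hat V$ over the three cyclic rotations of the folds.

Program (5) follows the balancing weights of Zubizarreta (2015) and Athey, Imbens and Wager, centered at a pilot as in Gu. Program (6) is a bounded version of the cross-sample program of Wang and Shah. Calibrating both nuisances is the idea of Liu, Wang and Wang, whose second program depends on the solution of the first. Lemma 2 below shows that the minimum-norm property controls the interaction between the two corrections. We therefore need neither to couple the programs nor to choose between them.

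### 2.3 Theorems

**Theorem 1 (adaptive upper bound and inference).** For every pair of profiles:

(a) $\sup_{\mathcal P}E|\hat\theta-\theta|_2\le C(n^{-1/2}+\mathcal R)$, and the same holds for $\bar\theta$.

(b) If $\sqrt n\,\mathcal R\to0$, then along every sequence of laws in $\mathcal P$,
$$\sqrt n\,\hat V^{-1/2}(\hat\theta-\theta)\Rightarrow\mathcal N(0,I).$$
The eigenvalues of $\hat V$ lie in $[c,C]$ with probability tending to one.

(c) If $\sqrt n\,\mathcal R\to0$ and $\lambda^2k^*\to0$, then along every such sequence,
$$\sqrt N(\bar\theta-\theta)=N^{-1/2}\sum_{i=1}^N\varphi_i+o_P(1),\qquad\bar V-V=o_P(1),$$
and $\sqrt N\,\bar V^{-1/2}(\bar\theta-\theta)\Rightarrow\mathcal N(0,I)$.

Convergence along every sequence means that Wald intervals for contrasts have asymptotically exact coverage, uniformly over $\mathcal P$.

**Theorem 2 (converse).** Let $\mathcal X=\{-1,1\}^{p-1}$ and $\phi(x)=(1,x)$. Fix $\nu\in(0,1/2)$. Suppose $p\ge n^\nu$, and let $K$ be a positive integer with $K\le k^*\wedge p^{1/2-\nu}$.

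(a) For all large $n$, every estimator $\check\theta$ satisfies
$$\sup_{\mathcal P}E|\check\theta-\theta_1|\ge c\{n^{-1/2}+\mathcal R(K)\}.$$

(b) Suppose there are statistics $\check\theta$ and $\check s>0$, and a constant $C'$, such that $(\check\theta-\theta_1)/\check s\Rightarrow\mathcal N(0,1)$ and $P(\check s\le C'n^{-1/2})\to1$ along every sequence in $\mathcal P$. Then $\sqrt n\,\mathcal R(K)\to0$.

Both statements also hold for $\theta_1-\theta_0$.

Theorems 1 and 2 therefore match whenever $k^*\le p^{1/2-\nu}$. Since $k^*\le n$, this covers every pair of profiles once $p\ge n^{2+\delta}$ for some fixed $\delta>0$.

For general pilots, define the seminorms
$$|f|_{\mathcal H}=\inf_{(c_h)}\Big\{\sum_{h\in\mathcal H}|c_h|+\Big\|f-\sum_hc_hh\Big\|_{L_1(P_X)}\Big\},\qquad \mathsf K_{\mathcal H}(f,r)=\inf_{f_1}\big\{|f-f_1|_{\mathcal H}+r\|f_1\|\big\}.$$
The second is a Peetre $K$-functional. With $u_t=\mu_t-\tilde\mu_t$ and $v_t=w_t-\tilde w_t$, put
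$$\Delta=\sum_t\min\big\{\|u_t\|^2+\mathsf K_{\mathcal H}(u_t,\|v_t\|),\ \|v_t\|^2+\mathsf K_{\mathcal H}(v_t,\|u_t\|)\big\}.$$
Taking $f_1=f$ shows that $\Delta\le2\sum_t\|u_t\|\|v_t\|$. Thus $\Delta$ is never of larger order than the product of errors.

**Theorem 3 (arbitrary pilots).** Assume only (A1). Replace Step 1 by any procedure on the training fold that satisfies (4).

(a) $E|\hat\theta-\theta|_2\le C(n^{-1/2}+E\Delta)$, and the same holds for $\bar\theta$.

(b) If $\lambda\to0$ and $\sqrt n\Delta=o_P(1)$, the conclusions of Theorem 1(b) hold.

(c) If $\sqrt n\Delta=o_P(1)$ and $\sum_t(\|u_t\|+\|v_t\|)=o_P(1)$, the conclusions of Theorem 1(c) hold.

The last result drops the dictionary and (A2), at the cost of bounded outcomes and exhaustive search.

**Theorem 4 (arbitrary sieves).** Let $\lambda\in[\sqrt{\log n/n},1]$. Let $(\mathcal S_k^y)_{k\geq1}$ and $(\mathcal S_k^d)_{k\geq1}$ be increasing sequences of nonempty sets of functions, with values in $[-M,M]$ and $[1,1/\eta]$ respectively. Suppose each $k$th set has at most $e^{kn\lambda^2}$ elements.

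There is an estimator, not depending on the profiles, for which Theorem 1(a) and (c) hold over all laws satisfying (A1), $|Y|\le M$, and
$$\min_{f\in\mathcal S_k^y}\|\mu_t-f\|\le Bb_y(k+1),\qquad\min_{f\in\mathcal S_k^d}\|w_t-f\|\le Bb_d(k+1)\quad\text{for all }k,t.$$

This applies, for example, to networks with $k$ discretized parameters.

## 3. The calibration inequality

Fix an arm and suppress $t$. We identify functions with their values on the main fold. Write $\|z\|_n^2=\mathbb P_nz^2$ and $\operatorname{imb}(z)=\max_{h\in\mathcal H}|\mathbb P_nzh|$.

Put $m^*=\pi u/\tilde\pi$. By (A1) and (4), $|v|\le B$ and $|m^*|\le B$. Let $\mathcal E$ be the event that, for every arm,
$$\operatorname{imb}(Aw-1)\le1,\tag{E1}$$
$$\max_{h\in\mathcal H}|\mathbb P_n\pi uh-\mathbb Q_nA(Y-\tilde\mu)h|\le1,\tag{E2}$$
$$\operatorname{imb}\big((Aw-1)(\tilde\pi\hat m-\pi u)\big)\le1.\tag{E3}$$
On $\mathcal E$, the vectors $v$ and $m^*$ satisfy the constraints of (5) and (6) with all tolerances halved.

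We use three increasing $\sigma$-fields. The field $\mathcal F_0$ is generated by the training and auxiliary folds, $\mathcal F_1$ adds the main-fold covariates, and $\mathcal F_2$ adds the main-fold treatments. Then $\hat m$ is $\mathcal F_1$-measurable and $\hat a$ is $\mathcal F_2$-measurable.

**Lemma 1.** Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in $\mathbb R^q$, with $E|\zeta_i|_\infty^4\le C$ and $\log q\le C\log(p\vee n)$. Then, for some $C'$ depending only on $C$,
$$P\Big(\Big|n^{-1}\sum_i\zeta_i\Big|_\infty>C'\lambda\Big)\le C'/n.$$

*Proof.* By Chebyshev's inequality, each coordinate of the average is smaller than $C'\lambda/2$ in absolute value with probability at least $1/2$. Symmetrization for probabilities (van der Vaart and Wellner, 1996, Lemma 2.3.7) then bounds the left side by
$$4P\Big(\Big|n^{-1}\sum_i\epsilon_i\zeta_i\Big|_\infty>C'\lambda/4\Big),$$
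where the $\epsilon_i$ are independent signs. By Chebyshev again, $n^{-1}\sum_i|\zeta_i|_\infty^2\le\sqrt C+1$ except with probability $C/n$. On that event, apply Hoeffding's inequality to the signs and take a union bound over coordinates. ∎

Apply Lemma 1 conditionally on the training fold to (E1) and to the two averages in (E2), which have the same mean. Apply it conditionally on $\mathcal F_1$ to (E3). After multiplication by $\tau$, the moment bounds depend only on $M$ and $T$. Hence, for large $C_0$,
$$P(\mathcal E^c)\le C/n.\tag{7}$$

**Lemma 2 (minimum-norm corrections are nearly orthogonal to balanced vectors).** Let $\omega\in[0,1]^n$, and let $(y_h)_{h\in\mathcal H}$ be real numbers. Let $\hat x$ minimize $\mathbb P_n\omega x^2$ subject to
$$|x|_\infty\le2B,\qquad\max_h|\mathbb P_n\omega xh-y_h|\le2.$$
Suppose $x^*$ satisfies these constraints with $B$ and $1$ in place of $2B$ and $2$. Then $\mathbb P_n\omega\hat x^2\le\mathbb P_n\omega x^{*2}$, and for every $z\in\mathbb R^n$,
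$$|\mathbb P_n\omega\hat xz|\le\tfrac14\max\{|z|_\infty/B,\ \operatorname{imb}(\omega z)\}\ \mathbb P_n\omega x^{*2}.$$

*Proof.* The first claim holds because $x^*$ is feasible. For $z\neq0$, let $\ell$ be the displayed maximum. Both $x^*\pm z/\ell$ are feasible. First-order optimality gives $\mathbb P_n\omega\hat x(x^*\pm z/\ell-\hat x)\ge0$. Therefore
$$|\mathbb P_n\omega\hat xz|/\ell\le\mathbb P_n\omega\hat x(x^*-\hat x)\le\tfrac14\mathbb P_n\omega x^{*2}.\qquad∎$$

On $\mathcal E$, the lemma applies to (5) with $(\omega,x^*)=(A,v)$ and to (6) with $(\omega,x^*)=(\tilde\pi,m^*)$. In particular,
$$\|A(\hat a-v)\|_n\le2\|v\|_n,\qquad\|\hat m\|_n\le C\|u\|_n.\tag{8}$$

Direct expansion gives
$$\hat\mu+A\hat w(Y-\hat\mu)-\theta=S_1+S_2+S_3+A(v-\hat a)(\hat m-u),\tag{9}$$
where
$$S_1=\mu-\theta,\qquad S_2=(1-Aw)(\hat m-u),\qquad S_3=A\hat w\varepsilon .$$
Let $R=\mathbb P_nA(v-\hat a)(\hat m-u)$. It always satisfies $|R|\le C$.

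**Lemma 3.** $E[\,|R|1_{\mathcal E}\mid\text{training fold}\,]\le C\Delta$.

*Proof.* Condition on the training fold and work on $\mathcal E$. For any decomposition $f=\sum_hc_hh+f_1+f_2$ and any vector $z$,
$$|\mathbb P_nzf|\le\operatorname{imb}(z)\sum_h|c_h|+\|z\|_n\|f_1\|_n+|z|_\infty\mathbb P_n|f_2|.\tag{10}$$

*First bound.* Let $z_1=A(v-\hat a)$, so that $R=\mathbb P_nz_1\hat m-\mathbb P_nz_1u$. We have
$$|z_1|_\infty\le3B,\qquad\operatorname{imb}(z_1)\le3,\qquad\|z_1\|_n\le2\|v\|_n.$$
Lemma 2 for (6), with $z=z_1/\tilde\pi$, gives $|\mathbb P_nz_1\hat m|\le C\|u\|_n^2$. Apply (10) to $\mathbb P_nz_1u$, take expectations using Cauchy–Schwarz, and minimize over decompositions. This gives
$$E|R|1_{\mathcal E}\le C\{\|u\|^2+\mathsf K_{\mathcal H}(u,\|v\|)\}.$$

*Second bound.* By (6) and (E2), $\operatorname{imb}(\tilde\pi\hat m-\pi u)\le3$. Let $z_2=Aw(\tilde\pi\hat m-\pi u)$. By (E3) and (8),
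$$|z_2|_\infty\le C,\qquad\operatorname{imb}(z_2)\le4,\qquad\|z_2\|_n\le C\|u\|_n.$$
Since $1-w\tilde\pi=-\tilde\pi v$, we have $A(\hat m-u)=z_2-A\hat m\tilde\pi v$. Hence
$$R=\mathbb P_nz_2v-\mathbb P_nA\hat az_2-\mathbb P_nA(v-\hat a)\hat m\tilde\pi v.$$
In absolute value, the second term is at most $C\|v\|_n^2$ by Lemma 2 for (5). So is the third, by (8) and $|\hat m|_\infty\le2B$. Applying (10) to the first term gives
$$E|R|1_{\mathcal E}\le C\{\|v\|^2+\mathsf K_{\mathcal H}(v,\|u\|)\}.$$
Both bounds hold for the same $R$, so we may take their minimum. ∎

## 4. Proof of Theorem 3

Stack $S_l$ and $R$ over the arms, and put $S=S_1+S_2+S_3$. By (9),
$$\hat\theta-\theta=\mathbb P_nS+R.$$
Given $\mathcal F_{l-1}$, the vectors $S_{l1},\dots,S_{ln}$ are independent and centered, with bounded fourth moments.

**Part (a).** The preceding observation gives $E|\mathbb P_nS|_2^2\le C/n$. Lemma 3 and (7) give $E|R|_2\le C(E\Delta+1/n)$. Averaging over rotations gives the claim for $\bar\theta$.

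For the other parts, assume $\sqrt n\Delta=o_P(1)$. The conditional Markov inequality gives $\sqrt nR=o_P(1)$. By (8), the last term of (9) has empirical norm at most $C(\|u\|_n\wedge\|v\|_n)$ on $\mathcal E$. Since $(\|u\|\wedge\|v\|)^2\le\Delta$, it follows that
$$\mathbb P_n|\hat\varphi-S|_2^2=o_P(1).\tag{11}$$

**Part (c).** For each arm,
$$S-\varphi=(1-Aw)(\hat m-u)+A(\hat a-v)\varepsilon.$$
The first summand is independent across observations and centered given $\mathcal F_1$. The same holds for the second given $\mathcal F_2$. By (7) and (8),
$$nE|\mathbb P_n(S-\varphi)|_2^2+E\,\mathbb P_n|S-\varphi|_2^2\le C\sum_tE(\|u_t\|^2+\|v_t\|^2)+C/n\to0.$$
Thus $\hat\theta-\theta=\mathbb P_n\varphi+o_P(n^{-1/2})$. By (11) and Chebyshev's inequality, $\hat V=V+o_P(1)$. Average over rotations and apply Lyapunov's theorem, noting that $V\succeq\kappa I$.

**Remark.** Parts (a) and (c) used the form of $\mathcal H$ only through (7). They hold for any finite class built from the training fold for which (7) holds.

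**Part (b).** Here one calibrated nuisance need not converge, so we must show that the conditional variances stabilize. Let $V_l=\mathbb P_nE[S_lS_l^\top\mid\mathcal F_{l-1}]$. The matrix $V_1$ is deterministic, and
$$V_2[t,t']=\mathbb P_n(w_t1\{t=t'\}-1)(\hat m_t-u_t)(\hat m_{t'}-u_{t'}),\qquad V_3=\operatorname{diag}(\mathbb P_nA_t\sigma_t^2\hat w_t^2).$$
All entries are bounded. Put $V_l^0=E[V_l\mid\mathcal F_0]$.

**Lemma 4.** Every entry of $V_l-V_l^0$ tends to zero in $L_1$.

*Proof.* Combine the $2(T+1)$ programs into one, with variable $x=(x_j)$ in a product of boxes. Let $J(x)$ be the sum of their objectives, and write their balance constraints as $\Gamma_j(x_j)\le2$. Let $F(x)$ be an entry of $V_2$ or $V_3$, evaluated at $x$ in place of the solution $\hat x$. On the boxes,
$$|F(x)|\le C,\qquad|F(x)-F(x')|\le C\,J(x-x')^{1/2}.$$
For $\alpha\in[0,1]$, define
$$\Psi(\alpha)=\min_{x\in\text{boxes}}\Big\{J(x)+\alpha F(x)+C_1\sum_j(\Gamma_j(x_j)-2)_+\Big\}.$$

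On $\mathcal E$, this penalty is exact when $C_1$ is a large constant. Indeed, each program has a point $x_j^*$ in its box with $\Gamma_j(x_j^*)\le1$. If $\Gamma_j(x_j)=2+d$ with $d>0$, moving $x_j$ a fraction $d/(1+d)$ of the way to $x_j^*$ restores feasibility. The move changes $J+\alpha F$ by at most $Cd$.

For feasible $x$, optimality of $\hat x$ gives $J(x)\ge J(\hat x)+J(x-\hat x)$. Consequently, on $\mathcal E$,
$$\Psi(0)+\alpha F(\hat x)-C\alpha^2\le\Psi(\alpha)\le\Psi(0)+\alpha F(\hat x).$$
So $F_\alpha=\{\Psi(\alpha)-\Psi(0)\}/\alpha$ is within $C\alpha$ of $F(\hat x)$ on $\mathcal E$. Everywhere, $|F_\alpha|\le\sup|F|\le C$.

Replacing one main-fold observation changes the penalized objective by at most $C/(n\tau)$, uniformly over the boxes. The Efron–Stein inequality gives
$$\operatorname{Var}(\Psi(\alpha)\mid\mathcal F_0)\le C/(n\tau^2)\le C/\log n.$$
Therefore
$$E\big|F(\hat x)-E[F(\hat x)\mid\mathcal F_0]\big|\le C\big\{\alpha+n^{-1}+\alpha^{-1}(\log n)^{-1/2}\big\}.$$
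Take $\alpha=(\log n)^{-1/4}$. ∎

Let $V^0=\sum_lV_l^0$. For a bounded $\mathcal F_0$-measurable vector $z$, Taylor expansion gives
$$E\big[e^{i\sqrt n\,z^\top\mathbb P_nS_l}\mid\mathcal F_{l-1}\big]=e^{-z^\top V_lz/2}+O(n^{-1/2}).$$
Apply this for $l=3,2,1$ in turn, each time replacing $V_l$ by $V_l^0$ using Lemma 4. We obtain
$$E\big[e^{i\sqrt n\,z^\top\mathbb P_nS}\mid\mathcal F_0\big]-e^{-z^\top V^0z/2}\to0\quad\text{in }L_1.$$

Because $1/\tau\in\mathcal H$, we have $\mathbb P_nA_t\hat w_t\ge1-2\tau\ge1/2$ on $\mathcal E$ for large $n$. There $V_3\succeq(\kappa/4)I$. Hence $V^0\succeq(\kappa/8)I$ with probability tending to one. For a fixed vector $z_0$, take $z=(V^0)^{-1/2}z_0$ on this event and $z=0$ otherwise. This shows
$$\sqrt n\,(V^0)^{-1/2}\mathbb P_nS\Rightarrow\mathcal N(0,I).$$

Finally, Chebyshev's inequality given $\mathcal F_{l-1}$ shows that $\mathbb P_nS_lS_l^\top-V_l=o_P(1)$ and that $\mathbb P_nS_lS_{l'}^\top=o_P(1)$ for $l'<l$. With (11) and Lemma 4, this gives $\hat V-V^0=o_P(1)$. Part (b) follows. ∎

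## 5. Proof of Theorem 1

The first lemma uses the localization argument of van de Geer (2008).

**Lemma 5 (pilots).** Let $f$ be some $\mu_t$, or some $g_t$ with $t\geq1$. Let $b$ be its profile, let $\tilde f$ be its pilot, and put $e=\lambda\sqrt{k_b}$. Choose a $k_b$-sparse $\beta^0$ with $\|f-\phi^\top\beta^0\|\le Mb(k_b+1)$. Let $\mathcal H_0=\{\phi_j/\tau:j\le p\}$. With probability at least $1-C/n$,
$$\|f-\tilde f\|\le Ce,\qquad|\phi^\top\beta^0-\tilde f|_{\mathcal H_0}\le Ce^2.$$

*Proof.* If $e$ exceeds a small constant $e_0$, both claims follow from boundedness of the $L_2$ norms. So assume $e\le e_0$.

Since $E[WZ\mid X]=E[W\mid X]H'(f)$, the population loss equals, up to an additive constant,
$$L(\beta)=EW\{H(\phi^\top\beta)-H(f)-H'(f)(\phi^\top\beta-f)\}.$$
Let $\rho(x)=x^2\wedge|x|$. The function $H$ is convex and $2M$-Lipschitz. Its derivative is $1$-Lipschitz, and $H''\ge c$ on $(-2M,2M)$. Also $E[W\mid X]\ge\eta$. Using (2),
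$$L(\beta^0)\le Ce^2,\qquad L(\beta)\ge cE\rho(\phi^\top\beta-f).\tag{12}$$

Fix $r>0$. We claim that, with probability $1-C/n$, the centered empirical loss at $\beta^0+\delta$ differs from its value at $\beta^0$ by at most $\tau r/2$, uniformly over $|\delta|_1\le r$.

The part linear in $Z$ is at most $Cr\lambda$ by Lemma 1. For the part involving $H$, symmetrization and contraction (Ledoux and Talagrand, 1991, Theorem 4.12) bound the expected supremum by $CrE|\mathbb T_n\epsilon\phi|_\infty\le Cr\lambda$. Its summands are bounded by $2Mr$, so the bounded-differences inequality adds at most $Cr\lambda$. These constants depend only on $M$, and the claim follows for large $C_0$.

On this event, suppose $|\delta|_1\le r$ and the penalized objective at $\beta^0+\delta$ is at most its value at $\beta^0$. With $L=L(\beta^0+\delta)$,
$$L+\tau|\delta|_1\le Ce^2+\tau r/2+2\tau\sqrt{k_b}\,|\delta|_2 .$$
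Every random variable $U$ satisfies $E|U|\le\sqrt{E\rho(U)}+E\rho(U)$. Hence (A2) and (12) give $|\delta|_2\le C(\sqrt L+L+e)$. For small $e_0$, we conclude that
$$L/2+\tau|\delta|_1\le C_2e^2+\tau r/2,$$
where $C_2$ does not depend on $r$.

Take $r=4C_2e^2/\tau$, so that $|\delta|_1\le3r/4$. The set where the objective is at most its value at $\beta^0$ is convex and misses the sphere $|\delta|_1=r$. It therefore lies inside that sphere. Hence a minimizer exists, and
$$\tau|\hat\beta-\beta^0|_1+\|\rho(\phi^\top\hat\beta-f)\|_{L_1}\le Ce^2.$$
Because $|f|\le M$ and truncation occurs at $2M$, both $(\tilde f-f)^2$ and $|\tilde f-\phi^\top\hat\beta|$ are pointwise at most $C\rho(\phi^\top\hat\beta-f)$. The two claims follow. ∎

The next lemma uses all sparsity levels between $k_0$ and $k^*$. This is the source of the gain over (1).

**Lemma 6 (chaining).** Let $b\in\{b_y,b_d\}$ have effective sparsity $k_0$. Let $\mathcal H'$ be a finite class, and let $(\mathcal S_k)$ be increasing sets of functions such that
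$$|f'-f''|_{\mathcal H'}\le C\big(\lambda\sqrt k\,\|f'-f''\|+n^{-1}\big)\quad\text{for }f',f''\in\mathcal S_k,\ k\le\lambda^{-2}.\tag{13}$$
Suppose there are $f_k\in\mathcal S_k$ with $\|f-f_k\|\le Cb(k+1)$, and that $|f_{k_0}-\tilde f|_{\mathcal H'}\le C\lambda^2k_0$. Then
$$\mathsf K_{\mathcal H'}(f-\tilde f,\ C\lambda\sqrt{k^*})\le C\mathcal R.$$

*Proof.* Let $k_j=2^jk_0$, and let $j^*$ be the largest $j$ with $k_j\le k^*$. Then $j^*\le\log_2n$ and $k^*<2k_{j^*}$. Write
$$f-\tilde f=(f_{k_0}-\tilde f)+\sum_{j<j^*}(f_{k_{j+1}}-f_{k_j})+(f-f_{k_{j^*}}).$$
Measure the last term in $L_2$ and the others in $|\cdot|_{\mathcal H'}$. Since $j^*/n\le C\lambda^2$, the $K$-functional is at most
$$C\lambda^2k_0+C\lambda\sum_{j=0}^{j^*}\sqrt{k_j}\,b(k_j+1).$$
The contribution of $j=0$ is at most $C\lambda^2k_0$, by (2). For $j\ge1$, monotonicity gives
$$\sqrt{k_j}\,b(k_j+1)\le2\sum_{k_{j-1}<k\le k_j}b(k)/\sqrt k.$$
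Now use (3). ∎

**Completion of the proof.** Let $\mathcal S_k$ be the $k$-sparse linear combinations of $\phi$. By (A2), a $2k$-sparse $\delta$ satisfies $|\delta|_1\le\sqrt{2k}\,\|\phi^\top\delta\|/\kappa$. So (13) holds with $\mathcal H'=\mathcal H_0$.

Work on the event that Lemma 5 holds for all pilots. Put $d_s=g_s-\tilde g_s$, so that $|d_s|\le3M$. Pointwise,
$$v_t=\sum_s\frac{\tilde\pi_s}{\tilde\pi_t}(e^{d_s-d_t}-1)=\sum_s\frac{\tilde\pi_s}{\tilde\pi_t}(d_s-d_t)+O\Big(\sum_sd_s^2\Big).\tag{14}$$
Thus $\|u_t\|\le C\lambda\sqrt{k_y}$ and $\|v_t\|\le C\lambda\sqrt{k_d}$.

If $k_y\le k_d$, Lemmas 5 and 6 give $\|u_t\|^2+\mathsf K_{\mathcal H}(u_t,\|v_t\|)\le C\mathcal R$.

If $k_d<k_y$, they give $\mathsf K_{\mathcal H_0}(d_s,\|u_t\|)\le C\mathcal R$ for every $s$. The definition of $\mathcal H$ implies, for every $f$ and $r$,
$$\mathsf K_{\mathcal H}(f\tilde\pi_s/\tilde\pi_t,r)\le\eta^{-1}\mathsf K_{\mathcal H_0}(f,r).$$
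The remainder in (14) has $L_1$ norm at most $C\lambda^2k_d\le C\mathcal R$. Hence $\|v_t\|^2+\mathsf K_{\mathcal H}(v_t,\|u_t\|)\le C\mathcal R$.

In both cases $\Delta\le C\mathcal R$ with probability $1-C/n$, and $\Delta\le C$ always. Also $\lambda^2\le\mathcal R$. Theorem 1 now follows from Theorem 3. ∎

## 6. Proof of Theorem 2

We use the standard chi-square method with a mixture over random supports; compare Cai and Guo (2017). The coefficients are chosen to use the profile at every level simultaneously.

Let $b$ be a profile with effective sparsity $k_0$, and let $b'$ be the other profile. Let $c_0>0$ be a small constant and put $\gamma=c_0\lambda$. Constants $C$ in this section do not depend on $c_0$.

**Step 1: coefficients.** Put $k_1=k_0\wedge K$. Define $\bar b(k)=b(k)\wedge\lambda\sqrt{k_1}$ for $k\le K$, and $\bar b(K+1)=0$. The sequence $\bar b$ is constant on $k\le k_1$. Define $\beta\in\mathbb R^K$ by
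$$\beta=c_0\sum_{k=k_1}^K\{\bar b(k)-\bar b(k+1)\}\,k^{-1/2}\,\mathbf 1_{\{1,\dots,k\}}.$$
The triangle inequality gives
$$0\le\beta_l\le\gamma,\qquad\Big(\sum_{l\ge k}\beta_l^2\Big)^{1/2}\le c_0b(k).\tag{15}$$
Summation by parts gives
$$|\beta|_1=c_0\sum_{k\le K}\bar b(k)(\sqrt k-\sqrt{k-1})\ge\frac{c_0}2\sum_{k\le K}\frac{\bar b(k)}{\sqrt k}.$$
For $k\le k_1$ we have $\bar b(k)/\sqrt k\ge\lambda$. For $k_1<k\le K$, (2) gives $\bar b(k)\ge b(k)/\sqrt2$. Hence
$$\gamma|\beta|_1\ge c_0^2\,\mathcal R(K)/3.\tag{16}$$
Since $K\le k^*$, we also have
$$\gamma\sqrt K\le c_0b'(k)\qquad(k\le K).\tag{17}$$

**Step 2: alternatives.** Choose $K$ disjoint blocks of coordinates, each of size $m=\lfloor(p-1)/K\rfloor\ge p/(4K)$. Let $I=(j_1,\dots,j_K)$ select one coordinate from each block, and put
$$L_1=\sum_l\beta_lx_{j_l},\qquad L_2=\gamma\sum_lx_{j_l}.$$
Let $U$ be the uniform law on $\mathcal X$. Both sums have $L_2(U)$ norm at most $c_0$.

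Let $\chi(z)=1\wedge(2-4|z|)_+$. Define $P_I$ as follows.

- $X$ has density $\chi(L_1)\chi(L_2)/Z_0$ with respect to $U$, where $Z_0$ is the normalizing constant.
- $(\mu_1,g_1)=(L_1,L_2)$ if $b$ is the outcome profile, and $(\mu_1,g_1)=(L_2,L_1)$ otherwise.
- All other $\mu_t$ and $g_t$ vanish, and $Y\in\{-1,1\}$ has conditional mean $\mu_D(X)$.

We check that $P_I\in\mathcal P$. Almost surely $|L_1|,|L_2|\le1/2$, so (A1) holds. By Chebyshev's inequality,
$$U\{\chi(L_1)\chi(L_2)\ne1\}\le32c_0^2.$$
Thus $1/2\le Z_0\le1$, and the density is at most $2$. The profile conditions now follow from (15) and (17). Khintchine's inequality, symmetry and Cauchy–Schwarz give
$$E_I|\phi^\top\delta|\ge(3^{-1/2}-\sqrt{32}\,c_0)|\delta|_2\ge|\delta|_2/4,$$
which implies (A2). The density is even and $\mu_1$ is odd, so $\theta(P_I)=0$.

The law $Q$ of $(D,Y)$ under $P_I$ does not depend on $I$. Let $P_0=U\otimes Q$. Its regressions and log-odds are constants in $[-1/2,1/2]$, so $P_0\in\mathcal P$. Moreover, $\theta_0(P_0)=0$ and $\theta_1(P_0)=d$, where $d=E_Q[Y\mid D=1]$.

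**Step 3: separation.** Let
$$\varpi(z)=\frac{e^z}{T+e^z},\qquad q(z)=\frac{\varpi(z)-\varpi(-z)}{2z}.$$
The function $q$ is smooth, with $q(0)=T/(T+1)^2$. Put $G=\chi(L_1)\chi(L_2)q(g_1)$. By symmetry under $x\mapsto-x$,
$$d=\frac{E_U[L_1L_2G]}{Z_0\,Q(D=1)}.$$

As a function of $(L_1,L_2)$, $G$ is $C$-Lipschitz and equals $q(0)$ at the origin. Hence $E_UG\ge q(0)-Cc_0$. Flipping $x_{j_l}$ changes $G$ by at most $C\gamma$. Since $L_2-\gamma x_{j_l}$ does not involve $x_{j_l}$, averaging first over that coordinate gives
$$E_U[x_{j_l}L_2G]=\gamma E_UG+E_U[(L_2-\gamma x_{j_l})\,x_{j_l}G]\ge\gamma\{q(0)-Cc_0\}.$$
Multiply by $\beta_l\ge0$ and sum over $l$. For small $c_0$, (16) yields
$$d\ge\tfrac12q(0)\gamma|\beta|_1\ge c\,\mathcal R(K).\tag{18}$$

**Step 4: indistinguishability.** The likelihood ratio $\Lambda_I=dP_I/dP_0$ is
$$\Lambda_I(x,t,y)=\frac{\chi(L_1)\chi(L_2)\,\pi_t(x)\{1+y\mu_t(x)\}}{2Z_0\,Q(t,y)}.$$
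The denominator is bounded below by a constant depending only on $T$. For fixed $(t,y)$, the ratio has $U$-mean one and is $C$-Lipschitz in $(L_1,L_2)$. So flipping one coordinate changes it by at most $C\gamma$.

Suppose $I$ and $I'$ share $\ell$ coordinates. Under $P_0$, the two ratios are independent given these coordinates and $(D,Y)$. For fixed $(D,Y)$, each conditional mean has variance at most $C\gamma^2\ell$, by the Efron–Stein inequality. Therefore
$$E_0\Lambda_I\Lambda_{I'}\le1+C_3\gamma^2\ell.$$

Let $\bar P$ be the uniform mixture of the $P_I^{\otimes N}$. For independent uniform $I$ and $I'$, the overlap $\ell$ is $\operatorname{Binomial}(K,1/m)$. Hence
$$1+\chi^2(\bar P,P_0^{\otimes N})\le Ee^{C_3N\gamma^2\ell}\le\exp\Big\{\frac Km(p\vee n)^{3C_3c_0^2}\Big\}.$$
We have $K/m\le4p^{-2\nu}$ and $p\vee n\le p^{1/\nu}$. If $3C_3c_0^2\le\nu^2$, the right side is at most $\exp(4p^{-\nu})$. Thus
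$$\operatorname{TV}(\bar P,P_0^{\otimes N})\to0.\tag{19}$$

**Step 5: conclusion.** Le Cam's inequality, (18) and (19) give risk at least $c\mathcal R(K)$.

For the term $cn^{-1/2}$, take $X$ and $D$ independent and uniform, and $Y\in\{-1,1\}$. Compare $\mu_1\equiv0$ with $\mu_1\equiv c_0n^{-1/2}$, the other regressions being zero. The $N$-sample chi-square divergence is at most $e^{3c_0^2}-1$. This proves (a).

For (b), suppose $\sqrt n\,\mathcal R(K)$ stays bounded away from zero along a subsequence. Then $d\ge c'n^{-1/2}$ there, for some $c'>0$. Normality along every sequence gives $\bar P(\check\theta\le0)\to1/2$. By (19), $P_0(\check\theta\le0)\to1/2$. But normality under $P_0$ gives
$$P_0(\check\theta\le0)\le P_0\big\{(\check\theta-d)/\check s\le-c'/C'\big\}+o(1)\to\Phi(-c'/C')<1/2,$$
a contradiction.

In all these laws $\theta_0=0$, so the same proofs apply to $\theta_1-\theta_0$. ∎

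## 7. Proof of Theorem 4

We keep Step 3 of the estimator and replace Steps 1 and 2. Write $r_k=\lambda\sqrt k$ for $1\le k\le\lambda^{-2}$.

We use Bernstein's inequality in the following form. Consider $n$ independent centered variables, bounded by $C$, with average variance at most $C\sigma^2$. Their mean exceeds $C'(\sigma r_k+r_k^2)$ in absolute value with probability at most $2e^{-6nr_k^2}$. Since $nr_k^2\ge k\log n$, a union bound over all $k$, with $Ce^{4nr_k^2}$ such events for each $k$, costs at most $C/n$.

**Pilots.** Use complexity-penalized selection (Barron, 1991): minimize
$$\mathbb T_n(Af^2-2Zf)+C_0r_k^2$$
over $k$ and over $f$ in the $k$th set of the relevant sieve. Take $Z=AY$ for the target $f^*=\mu$. Take $Z=1$ for $f^*=w$; this is the Riesz loss of Chernozhukov, Newey and Singh (2022). With $\tilde\pi=1/\tilde w$, condition (4) holds.

The loss difference between $f$ and $f^*$ is bounded by $C|f-f^*|$ and has mean $\mathcal D(f)=E\pi(f-f^*)^2$. With probability $1-C/n$, its empirical mean is within $\mathcal D(f)/2+Cr_k^2$ of $\mathcal D(f)$, simultaneously for all candidates. Compare the selected pair $(\hat k,\tilde f)$ with the best approximant at level $k_b$, where $b$ is the profile of $f^*$. For large $C_0$, this gives
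$$\|\tilde f-f^*\|^2+r_{\hat k}^2\le C\lambda^2k_b.\tag{20}$$

**Test functions.** Let $\mathcal G_k$ consist of the functions $\psi=[(f'-f'')/\ell]_1$. Here $f',f''$ both lie in $\mathcal S_k^y$ or both lie in $\mathcal S_k^d$, and $\ell\in(0,3Bn]$ is a multiple of $1/n$. Then $|\mathcal G_k|\le Ce^{4nr_k^2}$. Set
$$\mathcal H=\Big\{\frac{\psi}{C_0(\mathbb T_n\psi^2+r_k^2)}:\ \psi\in\mathcal G_k,\ k\le\lambda^{-2}\Big\}.$$

By Bernstein's inequality, with probability $1-C/n$ the three quantities
$$\mathbb T_n\psi^2+r_k^2,\qquad\mathbb P_n\psi^2+r_k^2,\qquad\|\psi\|^2+r_k^2$$
are within constant factors of one another, for all $k$ and $\psi\in\mathcal G_k$.

Apply Bernstein again to the averages in (E1)–(E3) with $\psi$ in place of $h$, conditioning on $\mathcal F_1$ for (E3). With probability $1-C/n$, each is at most $C(\|\psi\|^2+r_k^2)$ in absolute value. Hence (7) holds for large $C_0$.

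**Verification of (13).** We truncate increments as in Ossiander (1987). Let $f=f'-f''$ be a difference at level $k$, and choose a grid value
$$\ell\in\big[\|f\|/r_k,\ \|f\|/r_k+1/n\big].$$
Then $\psi=[f/\ell]_1$ satisfies $\|\psi\|\le r_k$, so $|\psi|_{\mathcal H}\le Cr_k^2$. Also $\|f-\ell\psi\|_{L_1}\le\|f\|^2/\ell\le r_k\|f\|$. Therefore
$$|f|_{\mathcal H}\le C\ell r_k^2+r_k\|f\|\le C(r_k\|f\|+n^{-1}),$$
which is (13).

Finally, consider the nuisance with effective sparsity $k_0$. By (20), and (13) at level $\hat k\vee k_0$, we have $|f_{k_0}-\tilde f|_{\mathcal H}\le C\lambda^2k_0$. Lemma 6 and (20) then give $\Delta\le C\mathcal R$ with probability $1-C/n$. The remark in Section 4 completes the proof. ∎
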